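\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Sp}{\operatorname{Sp}}

\title{Lifshitz tails for potentials generated\\ by hyperbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $H$ be a Schr\"odinger operator on $\ZZ$ whose potential is a H\"older
function sampled along the orbits of a subshift of finite type, with a
Gibbs measure. We characterise the energies at which the density of states
of $H$ has a Lifshitz tail. For a generic potential, we prove a dichotomy at
every spectral edge: either the Lifshitz law holds, with an exact constant
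given by the pressure gap of a periodic orbit, or every stretched
exponential bound fails. Both cases occur on open sets of potentials. As an
application, we compute Lifshitz constants for the doubling map and for
hyperbolic toral automorphisms.\footnote{{\bf Keywords:} density of states,
Lifshitz tail, Gibbs measure, pressure, periodic orbit, doubling map.
{\bf AMS codes:} 47B36, 37D35, 82B44, 37H15.}
\end{abstract}

\section{Introduction}

Let $(\Omega,T)$ be an infinite, topologically mixing, two-sided subshift
of finite type, with the distance
$d(\om,\om')=\theta^{\min\{|n|\,:\,\om_n\neq\om'_n\}}$, where $0<\theta<1$.
Let $\Lip(\Omega)$ be the Banach space of real Lipschitz functions. Fix
$F\in\Lip(\Omega)$, with pressure $P$ and equilibrium state $\mu$. Every
{\it potential} $V\in\Lip(\Omega)$ defines operators
$$
(H_\om u)_n=-u_{n+1}-u_{n-1}+V(T^n\om)\,u_n
$$
on $\ell^2(\ZZ)$. Let $\nu$ be their density of states measure. Its support
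$\Sigma$ is the spectrum of $H_\om$ for $\mu$-almost every $\om$. An {\it
edge} is an endpoint of a component of $\RR-\Sigma$. This paper is about the
behaviour as $\eta\to0$, especially at an edge $E$, of
$$
\nu_E(\eta)=\nu([E-\eta,E+\eta]).
$$

For independent random potentials, Lifshitz predicted that
$\log\nu_E(\eta)$ is roughly $-\eta^{-1/2}$ at an edge. This is classical,
see \cite{PF,KM}. Dynamical proofs are due to Schulz-Baldes \cite{Sch} and,
for random circle maps, to Emilsd\'ottir-Monakov \cite{EM}. The operators
above are the standard deterministic counterpart of the independent ones.
Through Markov partitions, they include those generated by the doubling map
and by hyperbolic toral automorphisms. Positivity of their Lyapunov exponent
and localisation have been studied by Chulaevsky-Spencer \cite{CS},
Bourgain-Schlag \cite{BS} and Avila-Damanik-Zhang \cite{ADZ}. To our
knowledge, the problem of deciding when they have Lifshitz tails has
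remained open. In contrast with the independent case, the values of the
potential cannot be varied separately, and one does not know in advance
which orbits produce an edge.

Our first result (see Section \ref{sec:crit}) concerns every potential and
every energy. Let $\gamma(E)$ be the Lyapunov exponent. For $E\in\Sigma$,
let $\ell_E(\eta)$ be the least $n$ for which there exist $\om\in\Omega$ and
a nonzero $u$, supported on $n$ consecutive sites, with
$\|(H_\om-E)u\|\leq\eta\|u\|$. This length does not depend on $\mu$.

\begin{theo}\label{theo:crit}
For all $E\in\Sigma$ and $\beta>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] For some $c>0$ and all small $\eta$, we have
$\nu_E(\eta)\leq\exp(-c\,\eta^{-\beta})$.
\item[(b)] We have $\gamma(E)>0$ and, for some $c>0$ and all small $\eta$,
$\ell_E(\eta)\geq c\,\eta^{-\beta}$.
\end{enumerate}
In this case, there exist $c,C>0$ such that
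$c\,\ell_E(2\eta)\leq-\log\nu_E(\eta)\leq C\,\ell_E(\eta/2)$ for all small
$\eta$.
\end{theo}

Let $O$ be a periodic orbit, let $P_O$ be the mean of $F$ on $O$, and let
$\nu^O$ be the density of states of the periodic operators $H_p$, $p\in O$.
We say that $O$ {\it realises} an edge $E$ if $E$ is in their spectrum.
Floquet theory then gives $\sigma_O>0$ such that
$$
\nu^O([E-\eta,E+\eta])\sim\frac{\sqrt\eta}{\pi\sigma_O}\,.
$$
For instance, $\sigma_O=1$ if $V$ is constant on $O$. Let $\mathcal B$ be
the closure in $\Lip(\Omega)$ of the locally constant functions. Any given
H\"older function belongs to $\mathcal B$ once $\theta$ is close enough
to $1$. Here is our main result (see Sections \ref{sec:const} and
\ref{sec:gen}).

\begin{theo}\label{theo:main}
For every $V$ in a residual subset of $\mathcal B$, each edge $E$ has
exactly one of the following two properties.
\begin{enumerate}
\item[(i)] It is realised by a periodic orbit $O$ such that
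$$
\lim_{\eta\to0}\sqrt\eta\,\log\nu_E(\eta)=-\pi\,\sigma_O\,(P-P_O)<0 .
$$
\item[(ii)] We have $\nu_E(\eta)\geq\exp(-(\log\eta)^2)$ for arbitrarily
small values of $\eta$.
\end{enumerate}
For $E=\min\Sigma$, each property holds on a nonempty open subset of
$\mathcal B$. The second of these subsets can be chosen so that, for each of
its elements, $\nu_E(\eta)\geq\eta^C$ for some $C$ and all small $\eta$.
\end{theo}

Formula (i) holds for every $V\in\Lip(\Omega)$ satisfying an explicit
stability condition (Theorem \ref{theo:const}). The relation between an
internal Lifshitz exponent and a periodic density of states goes back to
Klopp \cite{Klo}. The gap $P-P_O$ is the cost per unit time of following
$O$, as in the spiraling of geodesics \cite{PP}. Random models without a
Lifshitz tail were known, such as the one-dimensional displacement model of
\cite{BLS}. Here the failure survives every small perturbation of the
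potential. The two alternatives correspond to the two ways in which a
finite-valued cocycle loses uniform hyperbolicity, found by
Avila-Bochi-Yoccoz \cite{ABY}, whose theorem we use. Theorem
\ref{theo:main} may also be compared with Contreras's theorem \cite{Con}
that classical ground states are generically periodic. We do not prove the
dichotomy for a generic element of the larger space $\Lip(\Omega)$.

In Section \ref{sec:appl}, we check the stability condition in the usual
models, endowed with the Lebesgue measure.

\begin{coro}\label{coro:models}
(1) For the doubling map and $V(x)=\lambda\cos2\pi x$ with $\lambda>0$, we
have $\max\Sigma=2+\lambda$. If $\lambda<\frac13$, we also have
$\min\Sigma=-2-\frac\lambda2$. At these edges,
$$
\lim_{\eta\to0}\sqrt\eta\,\log\nu_E(\eta)=-\pi\log2 .
$$
(2) For a hyperbolic automorphism of $\RR^2/\ZZ^2$ with spectral radius
$\Lambda$, and a H\"older potential attaining its minimum only at $0$, this
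limit at $E=\min\Sigma=V(0)-2$ equals $-\pi\log\Lambda$.
\end{coro}

\section{Background on Gibbs measures and the density of states}

We refer to \cite{Bow} for Gibbs measures, to \cite{PF,Dam} for ergodic
operators, and to \cite[Chap.~7]{Tes} for periodic ones. The letters $c,C$
denote positive constants, which do not depend on $\om$, $u$ or $\eta$. A
function $W$ on $\Omega$ also denotes multiplication by
$W_n=W(T^n\om)$.

The measure of the cylinder $[\om_0\dots\om_{n-1}]$ is comparable to
$\exp(\sum_{k<n}F(T^k\om)-nP)$. It is therefore at least $e^{-Cn}$, and it
is comparable to $e^{-n(P-P_O)}$ if $\om$ belongs to a periodic orbit $O$.
The equilibrium state is unique and has full support, so that
\begin{equation}\label{eq:gap}
P_O<P
\end{equation}
(this is the argument of \cite[Lem.~4.2]{PP}). For every $m\geq1$, the
Birkhoff averages under $T^m$ of a continuous function satisfy exponential
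large deviation bounds for $\mu$, see \cite{You}.

For almost every $\om$, the measure $\nu$ is the limit of the normalised
eigenvalue counting measures of the restrictions of $H_\om$ to $[1,L]$. It
has no atom, and it depends weakly continuously on $V$. Since almost every
orbit is dense, $\Sp H_\om\subset\Sigma$ for every $\om$. The set $\Sigma$
is a $1$-Lipschitz function of $V$, for the Hausdorff and uniform distances.

If $u$ solves $H_\om u=Eu$, then $y_n=(u_n,u_{n-1})$ satisfies
$y_{n+1}=A^E(T^n\om)y_n$, where
$$
A^E=\begin{pmatrix}V-E&-1\\1&0\end{pmatrix}.
$$
We also call $(y_n)$ a solution, and we denote by $A^E_{i,j}$ the product
sending $y_i$ to $y_j$. Thus
$\gamma(E)=\inf_n\frac1n\int\log\|A^E_{0,n}\|\,d\mu$. By Johnson's theorem,
$A^E$ is uniformly hyperbolic if and only if $E\notin\Sigma$. The Thouless
formula states that $\gamma(z)=\int\log|x-z|\,d\nu(x)$ for every
$z\in\mathbb C$, and the Combes-Thomas estimate gives
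$\gamma(E+i\eta)\geq c\,\eta$ for $0<\eta<1$.

Let $q$ be a real quadratic polynomial. The compression of $q(H_\om)$ to
$[1,L]$ differs from the image under $q$ of the compression of $H_\om$ by an
operator of rank at most $2$. Hence $\nu\{q\leq t\}$ is almost surely the
limiting proportion of its eigenvalues which are at most $t$.

\begin{lemm}\label{lem:count}
Let $Z$ be a cylinder, and let $u$ be a unit vector supported on $n$
consecutive sites. If $\langle u,q(H_\om)u\rangle\leq t$ for every
$\om\in Z$, then $\nu\{q\leq t\}\geq\mu(Z)/(n+2)$.
\end{lemm}

\begin{proof}
Among the visits to $Z$ of a typical orbit, we can keep a set of density at
least $\mu(Z)/(n+2)$ with gaps at least $n+2$. The corresponding translates
of $u$ are orthogonal, also for $q(H_\om)$, which has range $2$. The min-max
principle concludes.
\end{proof}

Multiplication by $(-1)^n$ conjugates the operator with potential $V$ to the
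opposite of the one with potential $-V$. It is therefore enough to treat
{\it left edges}, those having a gap of $\Sigma$ immediately on their left.

\section{A criterion for Lifshitz tails}\label{sec:crit}

In this section, we fix $E\in\Sigma$ and prove Theorem \ref{theo:crit}.

Take $\om$ and a unit vector $u$ as in the definition of $\ell_E(\eta/2)$.
We have $\|(H_{\om'}-E)u\|\leq\eta$ whenever $\om'$ agrees with $\om$ up to
distance $C|\log\eta|$ from the interval supporting $u$. Lemma
\ref{lem:count}, with $q=(x-E)^2$, gives
\begin{equation}\label{eq:lower}
\nu_E(\eta)\geq\exp\big(-C\ell_E(\eta/2)-C|\log\eta|\big).
\end{equation}

Assume (a). The bound on $\ell_E$ follows from \eqref{eq:lower}. Besides,
$\int(x-E)^{-2}d\nu(x)$ is finite, so the Thouless formula gives
$\gamma(E+i\eta)\leq\gamma(E)+C\eta^2$. Since
$\gamma(E+i\eta)\geq c\eta$, we obtain $\gamma(E)>0$.

From now on, we assume (b). Let $\eta$ be small and $|E'-E|\leq\eta$. If $u$
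is supported on $m<\ell_E(2\eta)$ consecutive sites, then
$$
\|(H_\om-E')u\|\geq\tfrac12\|(H_\om-E)u\|\geq c\,m^{-1/\beta}\|u\|.
$$
Apply this to a solution at energy $E'$, truncated to the sites $[i-1,k]$.
The error due to the truncation is at most $C(\|y_i\|+\|y_k\|)$. We thus
find a constant $a>0$ such that every solution at energy $E'$ satisfies
\begin{equation}\label{eq:peak}
\|y_j\|\leq m^a\max\{\|y_i\|,\|y_k\|\}
\quad\text{if } i\leq j\leq k \text{ and } m=k-i+2<\ell_E(2\eta).
\end{equation}
We drop the superscript $E'$ in the next two lemmas.

\begin{lemm}\label{lem:second}
Assume that a solution satisfies $t\leq\|y_j\|\leq D$ on $[i,k]$, where
$i<k$, and has norm $1$ at one endpoint. Then
$\|A_{i,k}\|\leq C(k-i)D/t^2$.
\end{lemm}

\begin{proof}
Say $\|y_i\|=1$; the other case is symmetric. Use direct orthonormal frames
whose first vectors are the $y_j/\|y_j\|$. The one-step matrices become
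triangular, with bounded off-diagonal entries $b_j$. Their product has
diagonal entries $\|y_k\|^{\pm1}$, and off-diagonal entry
$\sum_j b_j\|y_k\|/(\|y_j\|\,\|y_{j+1}\|)$.
\end{proof}

The next lemma plays the part of the avalanche principle of \cite{GS}.

\begin{lemm}\label{lem:mult}
There exists $B>0$ such that, if $i<j<k$ and $k-i+2<\ell_E(2\eta)$, then
$$
\|A_{i,k}\|\geq(k-i)^{-B}\,\|A_{i,j}\|\,\|A_{j,k}\|.
$$
\end{lemm}

\begin{proof}
Let $m=k-i+2$ and $D=m^a$. If one of the two factors has norm at most $2D$,
the loss is at most $4D^2$. Otherwise, take solutions $y^\pm$, of norm $1$
at $j$, with $\|y^-_i\|=\|A_{i,j}\|^{-1}$ and
$\|y^+_k\|=\|A_{j,k}\|^{-1}$. With $\alpha=|\det(y_j^-,y_j^+)|$, we have
$$
\|A_{i,k}\|\geq\alpha\,\|A_{i,j}\|\,\|A_{j,k}\|.
$$
We choose the signs so that $\|y_j^+-y_j^-\|\leq2\alpha$.

By \eqref{eq:peak}, $\|y^-\|\leq D$ on $[i,j]$. Let $h$ be the last site of
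$[i,j]$ with $\|y_h^-\|\leq\frac1{2D}$. Then $\|y^-\|\geq c/D$ on $[h,j]$,
and Lemma \ref{lem:second} gives $\|A_{h,j}\|\leq CmD^3$. Hence
$\|y_h^+\|\leq\frac1{2D}+C\alpha mD^3$, while $\|y_k^+\|\leq\frac1{2D}$.
Applying \eqref{eq:peak} to $y^+$ on $[h,k]$, we get
$1\leq\frac12+C\alpha mD^4$. This is the required polynomial lower bound on
$\alpha$.
\end{proof}

Write $\gamma=\gamma(E)$, and fix $m$ with $B\log(4m)\leq\gamma m/8$. Let
$n$ be the largest integer of the form $2^sm$ with $2n+2<\ell_E(2\eta)$. It
is comparable to $\ell_E(2\eta)$, and tends to infinity as $\eta\to0$. Say
that $[j,j+n]$ is {\it good} if
$$
\sum_{0\leq i<n/m}\log\|A^E_{j+im,\,j+(i+1)m}\|\geq\tfrac34\gamma n .
$$
This fails with probability at most $Ce^{-cn}$. For small $\eta$, replacing
$E$ by $E'$ changes the sum by at most $\gamma n/8$. Successive halvings,
using Lemma \ref{lem:mult}, lose at most
$\frac nm B\sum_{i\geq1}2^{-i}\log(2^im)\leq\gamma n/8$. Thus, on a good
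interval, $\|A^{E'}_{j,j+n}\|\geq e^{\gamma n/2}$ for every $E'$ with
$|E'-E|\leq\eta$.

Say that a site $j$ is {\it good} if $[j-n,j]$ and $[j,j+n]$ are good. At
such a site, every solution at energy $E'$ satisfies
\begin{equation}\label{eq:small}
\|y_j\|\leq\tfrac1n\max_{|i-j|\leq n}\|y_i\|.
\end{equation}
Otherwise, normalise $\|y_j\|=1$. Lemma \ref{lem:second}, with $D=n$, gives
a site on each side of $j$ where $\|y\|\leq Cn\,e^{-\gamma n/4}$. For large
$n$, this contradicts \eqref{eq:peak}.

Now consider a unit eigenvector of the restriction of $H_\om$ to $[1,L]$,
with eigenvalue in $[E-\eta,E+\eta]$. Then
$\sum_{j=1}^{L+1}\|y_j\|^2=2$. By \eqref{eq:small}, the good sites at
distance more than $n$ from the endpoints contribute at most
$2(2n+1)/n^2\leq1$. The remaining sites therefore contribute at least $1$.
On the other hand, for fixed $j$, the sum of $\|y_j\|^2$ over an orthonormal
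basis is at most $2$. So the number of such eigenvalues is at most twice the
number of remaining sites. Letting $L\to\infty$ gives
$\nu_E(\eta)\leq Ce^{-cn}$. Together with \eqref{eq:lower}, this proves
Theorem \ref{theo:crit}.\qed

\section{The Lifshitz constant of a stable edge}\label{sec:const}

Let $E$ be a left edge, and let $E_*=E-b$ be a point of the gap on its left.
The polynomial $q(x)=(x-E)(x-E_*)$ is nonnegative on $\Sigma$, and vanishes
there only at $E$. We use the nonnegative form
$$
Q_\om(u)=\langle u,q(H_\om)u\rangle
$$
in order to treat internal edges and $\min\Sigma$ together. For small
$\eta$, we have $\nu_E(\eta)=\nu\{q\leq b\eta+\eta^2\}$.

Let $K$ be a nonempty finite union of periodic orbits realising $E$. Fix
$r_0\geq1$ such that two points of $K$ agreeing on $r_0$ consecutive
coordinates are equal. Set $\chi(\om)=0$ if $\om$ agrees with a point of $K$
on $[-r_0,r_0]$, and $\chi(\om)=1$ otherwise. We say that $E$ is {\it stable
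along $K$} if
\begin{equation}\label{eq:stable}
Q_\om(u)\geq c\sum_n\chi_n|u_n|^2\qquad\text{for all }\om\text{ and }u.
\end{equation}
This does not depend on the choice of $E_*$. The purpose of this section is
the following result.

\begin{theo}\label{theo:const}
Let $V\in\Lip(\Omega)$. If $E$ is stable along $K$, then
$$
\lim_{\eta\to0}\sqrt\eta\,\log\nu_E(\eta)
=-\pi\min_{O\subset K}\sigma_O\,(P-P_O).
$$
\end{theo}

We start with the periodic operators.

\begin{lemm}\label{lem:per}
Let $p\in O\subset K$.

(1) If $u$ is supported in an interval $I$, then
$Q_p(u)\geq c\sum_{n\in I}|u_n|^2/\operatorname{dist}(n,\ZZ-I)^2$.

(2) The minimum of $Q_p$ on the unit vectors supported in an interval of $L$
sites is $(1+o(1))\,b\,\sigma_O^2\,\pi^2/L^2$ as $L\to\infty$.
\end{lemm}

\begin{proof}
Let $m$ be the period of $p$. Fourier series in blocks of $m$ sites turn
$H_p$ into a family of Hermitian matrices $H(t)$, $t\in\RR/2\pi\ZZ$. Since
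$E$ borders a gap of $H_p$, it is an eigenvalue of $H(t)$ for only one value
$t_0\in\{0,\pi\}$. It is simple, and it lies on a branch
$E+\sigma_O^2(t-t_0)^2/m^2+\operatorname{O}(|t-t_0|^3)$.

For even $M$, we have $|e^{iMt}-1|^2\leq\min\{M^2(t-t_0)^2,4\}$. Given
$\eps>0$, comparing the symbols near $t_0$ and away from $t_0$ gives, for
$M$ large and even,
$$
Q_p(u)\geq(1-\eps)\frac{b\,\sigma_O^2}{(Mm)^2}\sum_n|u_{n+Mm}-u_n|^2 .
$$
On each residue class modulo $Mm$, the discrete Hardy inequality gives (1).
The first Dirichlet eigenvalue $4\sin^2\frac{\pi}{2(J+1)}$ of a path with
$J$ sites gives the lower bound in (2).

For the upper bound, let $e(t)$ be a vector-valued trigonometric polynomial
agreeing to first order at $t_0$ with a smooth unit eigenvector of the
branch. Then
$$
\langle e(t),q(H(t))e(t)\rangle
=b\,\sigma_O^2(t-t_0)^2/m^2+\operatorname{O}(|t-t_0|^3).
$$
Let $g$ be smooth with compact support in $]0,1[$, let $\varphi_j=g(j/J)$,
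and define $u$ by $\widehat u(t)=\widehat\varphi(t-t_0)e(t)$. It is
supported on $mJ+\operatorname{O}(1)$ sites, and
$$
\frac{Q_p(u)}{\|u\|^2}\sim\frac{b\,\sigma_O^2}{(mJ)^2}\,
\frac{\int g'^2}{\int g^2}\qquad(J\to\infty).
$$
The last quotient can be taken arbitrarily close to $\pi^2$.
\end{proof}

Given $\om$, we call {\it defects} the sites where $\chi_n=1$, and {\it
stretches} the maximal intervals without defect. Let
$\rho_n\in[0,+\infty]$ be the distance from $n$ to the defects. By the
choice of $r_0$, the sequence $\om$ agrees with a single point $p_I$ of $K$
on the $r_0$-neighbourhood of each stretch $I$. For the same reason, every
defect is adjacent to another defect.

Let $u$ be supported in $\{\rho>r\}$, with $r\geq2$. Distinct stretches do
not interact in $Q_\om(u)$, and
$|V(T^n\om)-V(T^np_I)|\leq C\theta^{\rho_n}$ on $I$. Since
$\rho^2\theta^\rho\to0$, Lemma \ref{lem:per} (1) shows that for every
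$\eps>0$, if $r$ is large enough,
\begin{equation}\label{eq:far}
Q_\om(u)\geq(1-\eps)\sum_I Q_{p_I}(u\,1_I)
\qquad\text{whenever }\operatorname{supp}u\subset\{\rho>r\}.
\end{equation}

\begin{lemm}\label{lem:hardy}
If $E$ is stable along $K$, then
$Q_\om(u)\geq c\sum_n|u_n|^2/(1+\rho_n)^2$ for all $\om$ and $u$.
\end{lemm}

\begin{proof}
We have $\|(H_\om-E)u\|^2\leq CQ_\om(u)$, since $(x-E)^2\leq Cq(x)$ on
$\Sigma$. Inequality \eqref{eq:stable} controls $u$ at two adjacent sites
around each defect. Solving the second order recurrence from these sites, we
get $\sum_{\rho_n\leq r}|u_n|^2\leq C_rQ_\om(u)$ for every $r$. As $Q_\om$
is bounded and nonnegative, the vector $u'=u\,1_{\{\rho>r\}}$ satisfies
$Q_\om(u')\leq C'_rQ_\om(u)$. It remains to apply to $u'$ Inequality
\eqref{eq:far}, with $\eps=\frac12$, and Lemma \ref{lem:per} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:const}]
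Fix a small $\eps>0$.

Let $p\in O\subset K$ and $L=\lceil(1+\eps)\pi\sigma_O/\sqrt\eta\,\rceil$.
For small $\eta$, Lemma \ref{lem:per} (2) provides a unit vector $u$
supported in $[1,L]$ with $Q_p(u)\leq b\eta$. If $\om$ agrees with $p$ up to
distance $C|\log\eta|$ from this interval, then
$Q_\om(u)\leq b\eta+\eta^2$. By Lemma \ref{lem:count},
$$
\log\nu_E(\eta)\geq-L(P-P_O)-C|\log\eta| .
$$

For the opposite bound, choose $r$ as in \eqref{eq:far}, and let
$\delta>0$. Since the harmonic series diverges, there are an integer $R$ and
a function $\alpha$, equal to $0$ on $[0,r]$ and to $\frac\pi2$ on
$[R,+\infty]$, with $|\alpha(k+1)-\alpha(k)|\leq\delta/(1+k)$. Let
$u'_n=u_n\cos\alpha(\rho_n)$ and $u''_n=u_n\sin\alpha(\rho_n)$. If $Q_{nk}$
are the entries of $q(H_\om)$, then
$$
Q_\om(u')+Q_\om(u'')-Q_\om(u)=\sum_{|n-k|\leq2}Q_{nk}
\big(\cos(\alpha(\rho_n)-\alpha(\rho_k))-1\big)\,\overline{u_n}u_k .
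$$
The absolute value of this sum is at most
$C\delta^2\sum|u_n|^2/(1+\rho_n)^2$. By Lemma \ref{lem:hardy}, we may fix
$\delta$ so that it is at most $\eps Q_\om(u)$. Applying that lemma to $u'$,
and \eqref{eq:far} to $u''$, we obtain
\begin{equation}\label{eq:ims}
(1+\eps)Q_\om(u)\geq\frac{c}{(1+R)^2}\|u'\|^2
+(1-\eps)\sum_IQ_{p_I}(u''1_I).
\end{equation}

Say that a stretch $I$ with $p_I\in O$ is {\it long} if it has more than
$L_O=\lfloor(1-2\eps)\pi\sigma_O/\sqrt\eta\rfloor$ sites. Let $u\neq0$
vanish on the long stretches. For small $\eta$, Inequality \eqref{eq:ims}
and Lemma \ref{lem:per} (2) give
$$
Q_\om(u)\geq\frac{(1-\eps)^2}{(1+\eps)(1-2\eps)^2}\;b\eta\,\|u\|^2
>(b\eta+\eta^2)\|u\|^2 .
$$
By the min-max principle and the ergodic theorem, $\nu_E(\eta)$ is at most
the probability that the site $0$ belongs to a long stretch. In that event,
for some $O$, the sequence $\om$ agrees with a point of $O$ on an interval
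of $L_O$ sites containing $0$. Therefore
$$
\nu_E(\eta)\leq C\sum_{O\subset K}L_O\,e^{-L_O(P-P_O)} .
$$
The theorem follows by letting $\eta$, and then $\eps$, tend to $0$.
\end{proof}

\section{The edges of a generic potential}\label{sec:gen}

We keep the notation of Section \ref{sec:const}, with $K=O$ a single orbit.
We first show that stability can be created by a small perturbation, and
that it then persists. For $0<\eta\leq b/2$, let
$$
R_\eta=(H_\om-E+\eta)^{-1},\qquad w=(d(\cdot,O)+\eta)^{1/2}.
$$

\begin{lemm}\label{lem:res}
The following are equivalent, the bounds being uniform in $\om$ and $\eta$.

(1) The edge $E$ is stable along $O$.

(2) We have $\|wR_\eta w\|\leq C$.

(3) We have $\chi R_\eta\chi\leq C$.
\end{lemm}

\begin{proof}
Let $q_\eta(x)=(x-E+\eta)(x-E_*)$, so that $q_\eta\geq c(q+\eta)$ on
$\Sigma$. Assume (1). Since $d(T^n\om,O)\leq\theta^{\rho_n}$, Lemma
\ref{lem:hardy} gives $q_\eta(H_\om)\geq c\,w^2$, that is,
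$\|w\,q_\eta(H_\om)^{-1/2}\|\leq C$. As $q_\eta(H_\om)R_\eta=H_\om-E_*$ is
bounded, (2) follows. Next, (2) implies (3) because $\chi\leq Cw$. Finally,
$$
q_\eta(H_\om)^{-1}=\frac{R_\eta-(H_\om-E_*)^{-1}}{b-\eta}\,.
$$
Hence (3) gives $\chi\,q_\eta(H_\om)^{-1}\chi\leq C$, that is,
$q_\eta(H_\om)\geq c\,\chi$. Letting $\eta\to0$ gives (1).
\end{proof}

\begin{prop}\label{prop:create}
If $O$ realises the left edge $E$ for $V$, then for every small $\eps>0$,
the number $E$ is a left edge for $V+\eps\chi$, which is stable along $O$.
\end{prop}

\begin{proof}
For $0\leq t\leq\eps$, we have $\Sp(H_\om+t\chi)\subset\Sigma+[0,\eps]$.
These spectra therefore avoid a common open interval with right endpoint
$E$. Since $\chi$ vanishes on $O$, the number $E$ remains an edge realised
by $O$. Let $R_\eta$ now be the resolvent for $V+\eps\chi$, with $E_*$ in
this common interval. For $0<t\leq\eps$, the operator $R_\eta^{-1}-t\chi$ is
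invertible, hence so is $1-t\chi R_\eta\chi$. Thus
$\chi R_\eta\chi\leq1/\eps$, and Lemma \ref{lem:res} applies.
\end{proof}

\begin{prop}\label{prop:open}
Assume that $E$ is stable along $O$ for $V$. For every $V'$ close to $V$ in
$\Lip(\Omega)$, the right endpoint of the gap of $V'$ containing $E_*$ is
realised by $O$, and is stable along $O$.
\end{prop}

\begin{proof}
At the edge $E$, the transfer matrix over a period of $O$ is parabolic and
different from $\pm\mathrm{id}$. Its trace crosses $\pm2$ with a nonzero
derivative in the energy. Hence the periodic operator for $V'$ has a band
edge $E'$ near $E$, at which this matrix is conjugate to the initial one by
a matrix near the identity. Transporting the conjugacy along $O$, we find
$B:O\to\mathrm{SL}_2(\RR)$ such that
$$
(B\circ T)^{-1}A'^{\,E'}B=A^E\quad\text{on }O,
$$
where $A'$ is the cocycle of $V'$. Extend $B$ to a map which is constant on
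fixed disjoint cylinders around the points of $O$, and equal to the identity
elsewhere. The difference of the two sides then vanishes on $O$ and has a
small Lipschitz norm. The dependence on the energy being affine, we get
\begin{equation}\label{eq:conj}
\big\|(B\circ T)^{-1}A'^{\,E'-\eta}B-A^{E-\eta}\big\|\leq\delta\,w^2
\quad\text{on }\Omega,
\end{equation}
where $\delta\to0$ as $V'\to V$.

On $\ell^2(\ZZ,\mathbb C^2)$, define
$(\mathcal Ly)_n=y_{n+1}-A^{E-\eta}(T^n\om)y_n$. The equation
$\mathcal L(u,v)=(f,g)$ is equivalent to
$$
v_{n+1}=u_n+g_n,\qquad ((H_\om-E+\eta)u)_n=g_{n-1}-f_n .
$$
So $\mathcal L$ is invertible exactly when $H_\om-E+\eta$ is. Since the
ratios $w_{n\pm1}/w_n$ are bounded, a uniform bound on
$\|w\mathcal L^{-1}w\|$ is equivalent to one on $\|wR_\eta w\|$. The latter
holds by Lemma \ref{lem:res}.

By \eqref{eq:conj}, the analogous operator for $V'$ and $E'-\eta$, after
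multiplication by $(B\circ T)^{-1}$ on the left and by $B$ on the right, is
$\mathcal L+wZw$ with $\|Z\|\leq\delta$. If $\delta$ is small, then
$1+Zw\mathcal L^{-1}w$ is inverted by a Neumann series. Hence
$\mathcal L+wZw$ is invertible, and
$$
w(\mathcal L+wZw)^{-1}w=w\mathcal L^{-1}w\,(1+Zw\mathcal L^{-1}w)^{-1}
$$
is uniformly bounded. Thus the spectrum for $V'$ avoids $[E'-b/2,E'[$, and
it contains $E'$. By the continuity of $\Sigma$, it avoids $[E_*,E'[$. Lemma
\ref{lem:res} shows that $E'$ is stable along $O$.
\end{proof}

Let us now construct an open set of potentials without a Lifshitz tail. If
some $H_\om$ has an exponentially decaying eigenvector with eigenvalue $E$,
then $\ell_E(\eta)\leq C|\log\eta|$ by truncation. Inequality
\eqref{eq:lower} then gives
\begin{equation}\label{eq:power}
\nu_E(\eta)\geq\eta^C\qquad\text{for all small }\eta .
\end{equation}

\begin{prop}\label{prop:power}
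There is a locally constant potential having a neighbourhood in
$\Lip(\Omega)$ on which \eqref{eq:power} holds at $E=\min\Sigma$.
\end{prop}

\begin{proof}
Let $\om_*$ be heteroclinic from a periodic orbit $O_-$ to a different
periodic orbit $O_+$. Let $Y_+$ and $Y_-$ be the closures of
$\{T^n\om_*:n\geq0\}$ and $\{T^n\om_*:n<0\}$. They are disjoint, and we set
$Y=Y_-\cup Y_+$. The overlap graph of the long words of $Y$ consists of two
cycles joined by a path, so $Y$ is of finite type. In this proof, $\chi$ and
the defects are defined using $Y$ instead of $K$, with a large $r_0$. Then
\begin{equation}\label{eq:distY}
d(T^n\om,Y)\leq\sum_k\chi_k\,\theta^{|n-k|}.
\end{equation}

Choose $\tau>0$ with $\theta e^{4\tau}<1$, and a locally constant function
$f$ with $|f|\leq\tau$ and $f=\mp\tau$ on $Y_\pm$. Let
$$
V=e^f+e^{-f\circ T^{-1}}+\chi .
$$
Along $\om_*$, this potential is $2\cosh\tau$ except at the site $0$. The
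operator $H_{\om_*}$ has the isolated lowest eigenvalue $0$, with
eigenvector $(e^{-\tau|n|})$.

Let $V'$ be at a small distance $\delta$ from $V$ in $\Lip(\Omega)$. Its
operator along $\om_*$ has an isolated lowest eigenvalue
$E'=\operatorname{O}(\delta)$, with a positive eigenvector $u'$. For
$\om\in Y_+$, let $h_+(\om)$ be the corner entry of the inverse of the
restriction of $H'_\om-E'$ to $[1,+\infty[$. Define $h_-$ on $Y_-$ in the
same way, using $]-\infty,0]$. The potential of these restrictions is
$2\cosh\tau+\operatorname{O}(\delta)$, so their inverses are uniformly
bounded. Moreover,
$$
u'_{n+1}/u'_n=h_+(T^n\om_*)\ \ (n\geq0),\qquad
u'_n/u'_{n+1}=h_-(T^n\om_*)\ \ (n<0).
$$

The resolvent identity gives $h_\pm=e^{-\tau}+\operatorname{O}(\delta)$. In
particular, $u'$ decays exponentially. Two close points of $Y_+$ have the
same future, so $T$ contracts their distance. The same holds for $Y_-$ and
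$T^{-1}$. The resolvent identity therefore also shows that $h_\pm$ is
$C\delta$-Lipschitz. By Lipschitz extension, there is $f'\in\Lip(\Omega)$,
at distance at most $C\delta$ from $f$, which equals $\pm\log h_\pm$ on
$Y_\pm$.

The function $W=V'-E'-e^{f'}-e^{-f'\circ T^{-1}}$ vanishes on the orbit of
$\om_*$, by the eigenvalue equation, hence on $Y$. It is at distance at most
$C\delta$ from $\chi$ in $\Lip(\Omega)$, so that
$W\geq\chi-C\delta\,d(\cdot,Y)$. For all $\om$ and $u$, we have
$$
\langle u,(H'_\om-E')u\rangle=\sum_n|g_n|^2+\sum_nW_n|u_n|^2,
\qquad g_n=e^{f'_n/2}u_n-e^{-f'_n/2}u_{n+1}.
$$
For small $\delta$, we have $|f'|\leq2\tau$. Solving for $u$ gives
$$
|u_n|\leq Ce^{2\tau|n-k|}\Big(|u_k|+\sum_{j\text{ between }k\text{ and }n}
|g_j|\Big).
$$
Square this inequality, multiply it by $\chi_k\theta^{|n-k|}$, and sum over
$n$ and $k$. By \eqref{eq:distY}, and since $\theta e^{4\tau}<1$,
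$$
\sum_nd(T^n\om,Y)|u_n|^2\leq C\sum_k\chi_k|u_k|^2+C\sum_j|g_j|^2 .
$$
For small $\delta$, it follows that $H'_\om\geq E'$ for every $\om$. Thus
$E'$ is the bottom of the spectrum for $V'$, and \eqref{eq:power} applies.
\end{proof}

The last ingredient is the following result of Avila-Bochi-Yoccoz
\cite[Theo.~4.1]{ABY}. Over a transitive one-step subshift of finite type,
consider the $\mathrm{SL}_2(\RR)$-cocycles depending only on the coordinate
$\om_0$. If such a cocycle lies on the boundary of a connected component of
the uniformly hyperbolic ones, then one of the following holds.
\begin{itemize}
\item The product over some periodic orbit has trace $\pm2$.
\item There are two periodic orbits with hyperbolic products, and an orbit
joining them, along which the unstable direction of the first is sent to the
stable direction of the second.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{theo:main}]
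Fix $E_*\in\mathbb Q$. Let $\mathcal G$ be the open set of $V\in\mathcal B$
such that $E_*\notin\Sigma$ and $E_*<\max\Sigma$. The left edge
$E(V)=\min(\Sigma\cap[E_*,+\infty[)$ is continuous on $\mathcal G$. Let
$\mathcal S$ be the set of $V\in\mathcal G$ for which $E(V)$ is stable along
a periodic orbit. It is open, by Proposition \ref{prop:open}. For $j\geq1$,
let $\mathcal N_j$ be the set of $V\in\mathcal G$ such that
$$
\nu\big(\,]E_*,E(V)+\eta[\,\big)>\exp(-(\log\eta)^2)
\quad\text{for some }\eta\in\;]0,1/j[ .
$$
It is open, by the weak continuity of $\nu$.

Let us prove that $\mathcal S\cup\mathcal N_j$ is dense in $\mathcal G$. Let
$V\in\mathcal G$ be locally constant. After recoding, the subshift is
one-step and $V$ depends only on $\om_0$. By Johnson's theorem, $A^E$ is
uniformly hyperbolic for $E_*\leq E<E(V)$, but not for $E=E(V)$. The above
result therefore applies to $A^{E(V)}$. In the first case, a periodic orbit
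realises $E(V)$, and $V$ is in the closure of $\mathcal S$ by Proposition
\ref{prop:create}. In the second case, the operator along the connecting
orbit has an exponentially decaying eigenvector with eigenvalue $E(V)$. Then
$V\in\mathcal N_j$, by \eqref{eq:power}.

Remove from $\mathcal B$ the countably many nowhere dense sets
$\mathcal G-(\mathcal S\cup\mathcal N_j)$, for all $E_*$ and $j$, as well as
their images under $V\mapsto-V$. Let $V$ be a remaining potential. Each of
its left edges is $E(V)$ for some $E_*$. If $V\in\mathcal S$, then (i) holds
by Theorem \ref{theo:const} and \eqref{eq:gap}. Otherwise $V$ belongs to
every $\mathcal N_j$, and (ii) holds. The other edges follow by symmetry,
and (i) and (ii) are clearly incompatible.

Finally, every periodic orbit realises the edge $-2$ of the zero potential.
Propositions \ref{prop:create} and \ref{prop:open} then give an open set on
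which $\min\Sigma$ satisfies (i). Proposition \ref{prop:power} gives the
other open set.
\end{proof}

\section{Applications to the doubling map and to toral automorphisms}
\label{sec:appl}

The following criterion is convenient for explicit potentials.

\begin{prop}\label{prop:flat}
Let $W\geq0$ be continuous on $\Omega$. Assume that the set $K$ of points
along whose orbit $W$ vanishes is finite and nonempty. Assume also that
$V=E+2$ on $K$, and that for all $\om$ and $u$,
$$
\langle u,(H_\om-E)u\rangle\geq
c\sum_n\big(|u_{n+1}-u_n|^2+W_n|u_n|^2\big).
$$
Then $E=\min\Sigma$, and $\sqrt\eta\,\log\nu_E(\eta)$ converges to
$-\pi\min_{O\subset K}(P-P_O)$.
\end{prop}

\begin{proof}
We have $H_\om\geq E$ for all $\om$, and each orbit $O\subset K$ realises
$E$, with $\sigma_O=1$. By compactness, there is $R$ such that every defect
is within distance $R$ of a site where $W\geq1/R$. Hence
$H_\om-E\geq c\,\chi$. As $q(H_\om)\geq b(H_\om-E)$, the edge is stable
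along $K$, and Theorem \ref{theo:const} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:models}]
(2) A Markov partition gives a finite-to-one H\"older coding of the
automorphism by a mixing subshift of finite type. It sends the equilibrium
state of $F=0$, whose pressure is $\log\Lambda$, to the Lebesgue measure.
Apply Proposition \ref{prop:flat} to the lift of $V$, with $E=V(0)-2$ and
$W=V-V(0)$.

(1) Take $\Omega=\{0,1\}^\ZZ$, $F=0$ and
$x(\om)=\sum_{n\geq0}\om_n2^{-n-1}$, so that $P=\log2$. For the top of the
spectrum, apply Proposition \ref{prop:flat} to $-V$, with $E=-2-\lambda$ and
$W=\lambda-V$. The set $K$ consists of the two constant sequences.

For the bottom, let $z=1+2\cos2\pi x\leq3$. Then
$V+\frac\lambda2=\frac\lambda2z$ and $z\circ T=z(z-2)$. It follows that
$$
z=\tfrac13z^2-\tfrac13(z\circ T-z),\qquad z^2\geq2|z|-|z\circ T| .
$$
With $z^+=\max\{z,0\}$, these relations give
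$$
z\geq\tfrac13|z|-\tfrac23(z^+\circ T-z^+).
$$
Let $E=-2-\frac\lambda2$, let $u$ be real, and set $D_n=u_{n-1}-u_n$ and
$s_n=\frac\lambda3z_n^+\in[0,\lambda]$. A summation by parts yields
$$
\langle u,(H_\om-E)u\rangle\geq\sum_n\Big((1-s_n)D_n^2-2s_nD_nu_n
+\tfrac\lambda6|z_n|u_n^2\Big).
$$
If $z_n\leq0$, the summand is $D_n^2+\frac\lambda6|z_n|u_n^2$. If $z_n>0$,
it is a quadratic form in $(D_n,\sqrt{s_n}\,u_n)$, with bounded entries,
positive diagonal, and determinant
$\frac12(1-3s_n)\geq\frac12(1-3\lambda)>0$. In both cases, it is at least
$c(D_n^2+|z_n|u_n^2)$. Proposition \ref{prop:flat} thus applies with
$W=|z|$. The set $K$ is the orbit of the alternating sequence, which codes
$\{\frac13,\frac23\}$.
\end{proof}

\end{document}
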